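\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\fE{\mathfrak{E}}
\def\fF{\mathfrak{F}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\ep{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Determinants, stability and fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Napame and Tipler gave a numerical criterion for the pullback of a sufficiently
smooth semistable toric bundle along a toric fibration to be stable in adiabatic
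polarisations. We give a short proof of their theorem that uses neither fans nor
Klyachko filtrations. A coordinate projection attaches an effective divisor to each
subsheaf of the pullback. This divisor provides a uniform range for the adiabatic
parameter, and shows that destabilising subsheaves come from the base. The argument
applies to any fibration between normal projective varieties.
\end{abstract}

\maketitle

\section{Introduction}

Slope stability is defined by one inequality for each subsheaf of a given sheaf. This
causes two difficulties when one pulls the sheaf back along a fibration and lets the
polarisation approach a class from the base. The pullback has many new subsheaves, and
infinitely many inequalities must be controlled on a single interval of polarisations.
For equivariant sheaves on toric varieties, Napame and Tipler \cite{NT} resolved both
by a reduction to finitely many combinatorial data. In this note we resolve both by
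taking one determinant.

Let $\pi:X'\to X$ be a \emph{fibration} between normal projective varieties, that is, a
morphism with $\pi_*\cO_{X'}=\cO_X$. Fix an ample divisor $L$ on $X$ and a $\pi$-ample
divisor $L'$ on $X'$. The \emph{adiabatic polarisations} are the $\Q$-divisors
$L_\ep=\pi^*L+\ep L'$ with $\ep>0$ small and rational. For a reflexive sheaf $\cE$ on
$X$, put $\cE'=(\pi^*\cE)^{\vee\vee}$. The simplest outcome of the argument is the
following statement, whose toric case is \cite[Theorem 1.1 and Proposition 1.2]{NT}.

\begin{theorem}\label{theo:stable}
If the reflexive sheaf $\cE$ is stable (resp.\ unstable) on $(X,L)$, then $\cE'$ is
stable (resp.\ unstable) on $(X',L_\ep)$ for all sufficiently small $\ep\in\Q_{>0}$.
\end{theorem}

Our main concern is the remaining case, where $\cE$ is strictly semistable. Let $\fF$ be
the set of subsheaves, other than $0$ and $\cE$, that occur in some Jordan--H\"older
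filtration of $\cE$. When $X$ is toric with torus $T$ and $\cE$ is $T$-equivariant, let
$\fE\subseteq\fF$ consist of the $T$-invariant ones. One calls $\cE$ \emph{sufficiently
smooth} if it has a Jordan--H\"older filtration with locally free quotients.

The slope $\mu_{L_\ep}(\cS)$ of a sheaf on $X'$ is a polynomial in $\ep$. With the
notation of \cite{NT}, $\mu_0(\cS_1)<\mu_0(\cS_2)$ means that the lowest nonzero
coefficient of $\mu_{L_\ep}(\cS_2)-\mu_{L_\ep}(\cS_1)$ is positive, and
$\mu_0(\cS_1)=\mu_0(\cS_2)$ means that this polynomial is zero. In other words, $\mu_0$
compares two given slopes for $0<\ep\ll1$.

\begin{theorem}\label{theo:main}
Let $\cE$ be a strictly semistable and sufficiently smooth vector bundle on $(X,L)$.
There exists $\ep_0>0$ such that, with respect to $L_\ep$ for any rational
$\ep\in(0,\ep_0)$, the bundle $\cE'$ is
\begin{itemize}
\item[(i)] stable if and only if $\mu_0(\pi^*\cF)<\mu_0(\cE')$ for every $\cF\in\fF$;
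\item[(ii)] strictly semistable if and only if $\mu_0(\pi^*\cF)\le\mu_0(\cE')$ for every
$\cF\in\fF$, and equality occurs;
\item[(iii)] unstable if and only if $\mu_0(\pi^*\cF)>\mu_0(\cE')$ for some $\cF\in\fF$.
\end{itemize}
If $X$ is toric and $\cE$ is $T$-equivariant, the same holds with $\fE$ in place of
$\fF$.
\end{theorem}

The members of $\fF$ are subbundles (Lemma \ref{lem:subbundle}), so
$\pi^*\cF=(\pi^*\cF)^{\vee\vee}$. The last assertion, for a toric fibration between
$\Q$-factorial toric varieties, is therefore exactly the main result
\cite[Theorem 1.3]{NT}.

The proof in \cite{NT} starts from the theorem that stability of an equivariant
reflexive sheaf can be tested on equivariant subsheaves \cite{Koo,HNS}, and from
Klyachko's classification by families of filtrations \cite{Kly}. It expresses saturated
subsheaves and first Chern classes through these filtrations, computes filtrations of
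the pullback from the fans, and shows that only finitely many slopes occur. We need none
of these steps. Instead, after a twist, $\cE$ embeds in a trivial bundle. A subsheaf of
$\cE'$ of rank $k$ then injects into $\cO_{X'}^k$ by a coordinate projection, so its
first Chern class is $-D$ with $D$ effective. The degree of $D$ is a polynomial with
nonnegative integer coefficients, which gives the uniform interval. If the subsheaf
destabilises, $D$ misses the general fibre, and the subsheaf is spanned by the columns
of a matrix of functions on the base. This is Proposition \ref{prop:key}. The torus
enters only in Lemma \ref{lem:torus}, to pass from $\fF$ to $\fE$.

Outside the toric setting, the criterion was obtained by gauge theory for submersions
\cite{ST} and for blow-ups of manifolds \cite{CT1}, assuming that the Jordan--H\"older
filtration is unique and has pairwise non-isomorphic quotients. For $X'=X$, see also
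\cite{CT2}, where an algebraic argument of Ross based on Grothendieck's boundedness
lemma is mentioned. Blow-ups of smooth points of normal varieties are treated by Graf
\cite[Section 5]{Gra}, and general openness results for stability are proved in
\cite[Section 3]{GKP}. The extension of the two theorems to all normal varieties was
expected in \cite[Remark 1.13]{NT}; we know of no earlier proof in that generality.

\begin{rem}
Several ideas used below come from elsewhere. Perturbing a nef polarisation by means of
the fact that degrees of subsheaves are integers bounded from above is a known device.
It appears in \cite[Theorem 7.1]{FMW}, in \cite[Section 5]{Gra}, where the bound also
comes from an embedding in a sum of line bundles, and in lexicographic form in the
account \cite[Section 2]{GSSW} of Langer's work \cite{Lan}. Part (a) of Proposition
\ref{prop:key} is an explicit version of it. Part (b) follows the principle behind
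suitable polarisations \cite[Section 5.3]{HL}, that the degree on the fibres dominates.
Lemma \ref{lem:slope} is the leading term of the expansions in \cite{NT,ST}. Lemma
\ref{lem:subbundle} is used implicitly in \cite{NT}, and Lemma \ref{lem:torus} rests on
the usual proof of Borel's fixed point theorem for a torus. All four statements are
proved here in full.
\end{rem}

\subsection*{Organisation and conventions}
We work over $\C$, with coherent sheaves, and set $n=\dim X\ge1$ and $d=\dim X'=n+r$.
Section \ref{sec:background} lists the standard facts that we use. Theorems
\ref{theo:stable} and \ref{theo:main} are proved in Section \ref{sec:proof}.

\section{Background}\label{sec:background}

\subsection{Divisors and fibrations}
Multiplying $L$ and $L'$ by a common positive integer, we take them Cartier. For
$m\gg0$ the divisor $H=L'+m\pi^*L$ is ample \cite[Proposition 1.7.10]{Laz}, and for
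small $\ep$ the divisor $L_\ep$ is a positive multiple of
$\pi^*L+\frac{\ep}{1-m\ep}H$. This change of parameter affects neither theorem. Hence
\emph{we assume from now on that $L$ and $L'$ are ample Cartier divisors}.

We only intersect cycles with Cartier divisors, as in \cite[Section 2.5]{Ful}. If $D$ is
an effective Weil divisor on $X'$, the numbers $(\pi^*L)^{d-1-j}\cdot(L')^j\cdot D$ are
nonnegative integers, because multiples of $\pi^*L$ and $L'$ are base point free. If a
subvariety $Y\subseteq X'$ of dimension $n+s$ dominates $X$, then
\begin{equation}\label{eq:fibre}
\pi_*\big((L')^s\cdot[Y]\big)=v_Y[X],
\end{equation}
where $v_Y>0$ is the $L'$-degree of the generic fibre of $Y\to X$.

An open set is \emph{big} if its complement has codimension at least $2$. For
$V\subseteq X$ big, the restriction of Chow groups $A_i(X)\to A_i(V)$ is bijective when
$i\ge n-1$ \cite[Proposition 1.8]{Ful}.

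\subsection{Reflexive sheaves}
A torsion-free sheaf $\cF$ on a normal variety is locally free on a big open set $V$,
and $c_1(\cF)$ is the Weil divisor class extending that of $\det\cF_{|V}$. A subsheaf is
\emph{saturated} if the quotient is torsion-free. Saturated subsheaves of $\cF$
correspond bijectively to subspaces of its generic stalk, and they are reflexive if
$\cF$ is. Sections of a reflexive sheaf extend uniquely across closed sets of
codimension at least $2$ \cite[Proposition 1.6]{Har}. This gives the following fact.
\begin{itemize}
\item[($*$)] Let $f:\cF\to\cG$ be a generically bijective map of torsion-free sheaves.
Then $\det f$ vanishes along an effective Weil divisor $D$ of class
$c_1(\cG)-c_1(\cF)$. The map $f$ is an isomorphism on a big open subset of the
complement of $D$, and on the whole complement if $\cF$ and $\cG$ are reflexive.
\end{itemize}

\subsection{Slope stability}
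For $\cE\neq0$ torsion-free on $X$, set $\deg_L(\cE)=L^{n-1}\cdot c_1(\cE)$ and
$\mu_L(\cE)=\deg_L(\cE)/\rk\cE$. We call $\cF\subseteq\cE$ \emph{proper} if
$0<\rk\cF<\rk\cE$. The sheaf $\cE$ is \emph{stable} if $\mu_L(\cF)<\mu_L(\cE)$ for every
proper $\cF$, and \emph{semistable} if the weak inequalities hold. It is \emph{strictly
semistable} if it is semistable but not stable, and \emph{unstable} if it is not
semistable. By ($*$), only saturated subsheaves need to be tested.

A \emph{Jordan--H\"older filtration} of a semistable sheaf $\cE$ is a filtration whose
quotients are torsion-free and stable of slope $\mu_L(\cE)$. Equivalently, its nonzero
terms form a maximal chain of saturated subsheaves of that slope. Ranks increase
strictly along any such chain, so every chain lies in a maximal one. Thus
\begin{equation}\label{eq:JH}
\fF=\{\cF\subseteq\cE\ \text{proper and saturated}\ :\ \mu_L(\cF)=\mu_L(\cE)\}.
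\end{equation}

\section{Proof of the main result}\label{sec:proof}

Let $\cE$ be a reflexive sheaf of rank $e$ on $X$. For $\cF\subseteq\cE$ saturated, we
denote by $\cF'\subseteq\cE'$ the saturated subsheaf with the same generic stalk as
$\pi^*\cF$. If $\cE$ and $\cE/\cF$ are locally free on an open set $V$, then $\pi^*\cF$
is a subbundle of $\cE'$ on $\pi^{-1}(V)$, so it equals $\cF'$ there.

\subsection{Subsheaves of the pullback and their slopes}

\begin{lem}\label{lem:slope}
There is $C>0$ such that every nonzero saturated $\cF\subseteq\cE$, including $\cE$
itself, satisfies
$$\mu_{L_\ep}(\cF')=C\,\mu_L(\cF)\,\ep^r+O(\ep^{r+1}).$$
\end{lem}

\begin{proof}
By the projection formula, the coefficient of $\ep^j$ in $\deg_{L_\ep}(\cF')$ is
$$\binom{d-1}{j}L^{d-1-j}\cdot\gamma_j,\qquad\text{where }
\gamma_j=\pi_*\big((L')^j\cdot c_1(\cF')\big)\in A_{d-1-j}(X).$$
Take a big open set $V$ on which $\cE$ and $\cE/\cF$ are locally free. For $j\le r$, the
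class $\gamma_j$ is determined by its restriction to $V$, which is
$c_1(\det\cF_{|V})\cdot\pi_*((L')^j\cdot[X'])_{|V}$. Now $\pi_*((L')^j\cdot[X'])$
vanishes for $j<r$ by dimension, and equals $v_{X'}[X]$ for $j=r$ by \eqref{eq:fibre}.
So we can take $C=\binom{d-1}{r}v_{X'}$.
\end{proof}

\begin{prop}\label{prop:key}
There is $\ep_1>0$ such that the following holds for every nonzero saturated subsheaf
$\cS\subseteq\cE'$.
\begin{itemize}
\item[(a)] If $\mu_0(\cS)<\mu_0(\cE')$, then $\mu_{L_\ep}(\cS)<\mu_{L_\ep}(\cE')$ for
all $\ep\in(0,\ep_1)$.
\item[(b)] If $\mu_0(\cS)\ge\mu_0(\cE')$, then $\cS=\cF'$ for a saturated
$\cF\subseteq\cE$ with $\mu_L(\cF)\ge\mu_L(\cE)$.
\end{itemize}
\end{prop}

\begin{proof}
For $a\gg0$ the sheaf $\cE^\vee(aL)$ has $e$ sections that form a basis at the generic
point. They embed $\cE(-aL)$ in $\cO_X^e$. Twisting by a line bundle does not change
differences of slopes, so we may assume $\cE\subseteq\cO_X^e$. The induced map
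$\cE'\to\cO_{X'}^e$ is generically bijective, hence injective.

Let $k=\rk\cS$. The projection $p:\cS\to\cO_{X'}^k$ to $k$ suitable coordinates is
generically bijective. Let $D\ge0$ be the divisor of $\det p$. By ($*$),
$$q_{\cS}(\ep):=-\deg_{L_\ep}(\cS)
=\sum_{j=0}^{d-1}\binom{d-1}{j}\big((\pi^*L)^{d-1-j}\cdot(L')^j\cdot D\big)\,\ep^j .$$
This polynomial has nonnegative integer coefficients. In particular, so does $q_{\cE'}$.

(a) The polynomial
$P=e\,q_{\cS}-k\,q_{\cE'}=ek\,(\mu_{L_\ep}(\cE')-\mu_{L_\ep}(\cS))$ has integer
coefficients, so its lowest term is $c\,\ep^j$ with $c\ge1$. In the higher terms, only
$-k\,q_{\cE'}$ contributes negatively. Hence, for $0<\ep\le1$,
$$P(\ep)\ \ge\ \ep^j-e\,q_{\cE'}(1)\,\ep^{j+1}.$$
This is positive for $\ep<\ep_1:=(1+e\,q_{\cE'}(1))^{-1}$, and $\ep_1$ does not depend
on $\cS$.

(b) For small $\ep>0$ we have $0\le q_{\cS}\le\frac{k}{e}\,q_{\cE'}$, and
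$q_{\cE'}=O(\ep^r)$ by Lemma \ref{lem:slope}. If a component of $D$ dominated $X$, we
would have $r\ge1$, and the coefficient of $\ep^{r-1}$ in $q_{\cS}$ would be positive by
\eqref{eq:fibre}, a contradiction. So the open set $U=X\setminus\pi(\Supp D)$ is
nonempty.

By ($*$), $p$ is an isomorphism on $\pi^{-1}(U)$. Its inverse presents
$\cS\subseteq\cO_{X'}^e$ there as the image of an $e\times k$ matrix with entries in
$\cO_{X'}(\pi^{-1}(U))=\cO_X(U)$. The columns of this matrix span a subspace of the
generic stalk $\C(X)^e$ of $\cE$. The corresponding saturated subsheaf
$\cF\subseteq\cE$ satisfies $\cF'=\cS$, since these are saturated with the same generic
stalk. Finally, $\mu_L(\cF)\ge\mu_L(\cE)$ by Lemma \ref{lem:slope}.
\end{proof}

\subsection{Stability of the pullback}
From now on $\ep$ is rational.

\begin{proof}[Proof of Theorem \ref{theo:stable}]
If $\cE$ is stable, no proper saturated subsheaf of $\cE'$ falls under case (b) of
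Proposition \ref{prop:key}. By (a), $\cE'$ is stable for $0<\ep<\ep_1$. If $\cE$ is
unstable, choose $\cF$ saturated with $\mu_L(\cF)>\mu_L(\cE)$. By Lemma \ref{lem:slope},
$\mu_{L_\ep}(\cF')>\mu_{L_\ep}(\cE')$ for small $\ep>0$.
\end{proof}

In the strictly semistable case we need two facts about $\fF$. Neither involves the
fibration.

\begin{lem}\label{lem:subbundle}
If $\cE$ is semistable and sufficiently smooth, then every $\cF\in\fF$ is a subbundle.
In particular, $\cF'=\pi^*\cF$.
\end{lem}

\begin{proof}
Let $(\cE_i)$ be a Jordan--H\"older filtration with locally free quotients
$\cG_i=\cE_i/\cE_{i-1}$. Let $\cF_i\subseteq\cG_i$ be the image of $\cF\cap\cE_i$, and
put $I=\{i:\cF_i\ne0\}$. The slopes of the $\cF_i$, $i\in I$, are at most $\mu_L(\cE)$,
and their mean weighted by rank is $\mu_L(\cF)=\mu_L(\cE)$. So they all equal
$\mu_L(\cE)$. For $i\in I$, stability of $\cG_i$ then gives $\rk\cF_i=\rk\cG_i$, and
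($*$) gives $\cF_i=\cG_i$ on a big open set.

Over an affine open set, split the filtration, so that $\cE_i=\bigoplus_{j\le i}\cG_j$.
The projection $\cF\to\bigoplus_{i\in I}\cG_i$ respects the induced filtrations, and its
graded map is the sum of the inclusions $\cF_i\subseteq\cG_i$, $i\in I$. It is thus an
isomorphism on a big open subset, hence everywhere, as both sheaves are reflexive.
Therefore $\cF$ is locally a direct summand of $\cE$.
\end{proof}

\begin{lem}\label{lem:torus}
Assume in addition that $X$ is toric and $\cE$ is $T$-equivariant. For every $\cF\in\fF$
there is $\cF_0\in\fE$ with $\rk\cF_0=\rk\cF$ and $\det\cF_0\cong\det\cF$.
\end{lem}

\begin{proof}
Let $k=\rk\cF$. Every line bundle on a toric variety comes from an invariant Cartier
divisor \cite[Theorem 4.2.1]{CLS}, so $\det\cF$ has an equivariant structure. Then $T$
acts algebraically on the finite dimensional space
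$H^0(X,\Lambda^k\cE\otimes(\det\cF)^{-1})$. The sections that are decomposable (possibly
zero) at each point form a closed invariant cone. It contains the section $\omega$ given
by the inclusion $\cF\subseteq\cE$.

Choose a one-parameter subgroup $\lambda$ of $T$ that separates the weights occurring in
$\omega$, and let $w$ be the least $\lambda$-weight among them. Then
$\omega_0=\lim_{t\to0}t^{-w}\lambda(t)\cdot\omega$ is a nonzero $T$-eigenvector in the
cone. On the invariant open set where it does not vanish, $\omega_0$ defines an
invariant subbundle of rank $k$. The saturated subsheaf $\cF_0\subseteq\cE$ extending
this subbundle is invariant as well.

On a big open set where $\cF_0$ is a subbundle, $\omega_0$ is a nonzero section of
$\det\cF_0\otimes(\det\cF)^{-1}$. So $c_1(\cF_0)-c_1(\cF)$ is the class of an effective
divisor. This divisor is zero, because $\mu_L(\cF_0)\le\mu_L(\cE)=\mu_L(\cF)$. Hence
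$\cF_0\in\fE$ by \eqref{eq:JH}. It is a subbundle by Lemma \ref{lem:subbundle}, and
$\det\cF_0\cong\det\cF$ since $X$ is normal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Exactly one of the three numerical conditions holds, and the three stability properties
exclude each other. It is therefore enough to prove the ``if'' parts. For (iii), this is
the definition of $\mu_0$, applied to one subsheaf $\pi^*\cF\subseteq\cE'$.

Assume now that $\mu_0(\pi^*\cF)\le\mu_0(\cE')$ for all $\cF\in\fF$, and take
$\ep_0=\ep_1$. By Proposition \ref{prop:key}(b), semistability of $\cE$, \eqref{eq:JH}
and Lemma \ref{lem:subbundle}, the proper saturated subsheaves $\cS\subseteq\cE'$ with
$\mu_0(\cS)\ge\mu_0(\cE')$ are exactly the $\pi^*\cF$ with $\cF\in\fF$ and
$\mu_0(\pi^*\cF)=\mu_0(\cE')$. These have the same slope as $\cE'$ for every $\ep$. By
Proposition \ref{prop:key}(a), all other proper saturated subsheaves have strictly
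smaller slope for $0<\ep<\ep_0$. This proves (i) and (ii).

In the toric case, Lemma \ref{lem:torus} shows that the polynomials
$\mu_{L_\ep}(\pi^*\cF)$ form the same set whether $\cF$ runs over $\fF$ or over $\fE$.
This gives the last assertion.
\end{proof}

\begin{rem}
For the criterion in terms of $\fF$, sufficient smoothness served only to identify
$\cF'$ with $\pi^*\cF$. The same proof gives (i)--(iii) for every strictly semistable
reflexive sheaf, with $\cF'$ in place of $\pi^*\cF$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CT1}
Andrew Clarke and Carl Tipler, \emph{Blowing-up hermitian Yang--Mills connections},
arXiv:2301.00525.

\bibitem{CT2}
Andrew Clarke and Carl Tipler, \emph{Semi-stability and local wall-crossing for
Hermitian Yang--Mills connections}, arXiv:2304.05245.

\bibitem{CLS}
David Cox, John Little, and Hal Schenck, \emph{Toric varieties}, Graduate Studies in
Mathematics 124, American Mathematical Society, 2011.

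\bibitem{FMW}
Robert Friedman, John W. Morgan, and Edward Witten, \emph{Vector bundles over elliptic
fibrations}, J. Algebraic Geom. \textbf{8} (1999), no.~2, 279--401.

\bibitem{Ful}
William Fulton, \emph{Intersection theory}, Springer, 1984.

\bibitem{Gra}
Patrick Graf, \emph{A Mehta--Ramanathan theorem for linear systems with basepoints},
Math. Nachr. \textbf{289} (2016), no.~10, 1208--1218.

\bibitem{GKP}
Daniel Greb, Stefan Kebekus, and Thomas Peternell, \emph{Movable curves and semistable
sheaves}, Int. Math. Res. Not. (2016), no.~2, 536--570.

\bibitem{GSSW}
Haoyang Guo, Sanal Shivaprasad, Dylan Spence, and Yueqiao Wu, \emph{Boundedness of
semistable sheaves}, arXiv:2112.03834.

\bibitem{Har}
Robin Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. \textbf{254} (1980),
121--176.

\bibitem{HNS}
Milena Hering, Benjamin Nill, and Hendrik S\"u{\ss}, \emph{Stability of tangent bundles
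on smooth toric Picard-rank-2 varieties and surfaces}, London Math. Soc. Lecture Note
Ser. 473, Cambridge University Press, 2022, 1--25.

\bibitem{HL}
Daniel Huybrechts and Manfred Lehn, \emph{The geometry of moduli spaces of sheaves},
2nd ed., Cambridge University Press, 2010.

\bibitem{Kly}
Alexander Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv.
\textbf{35} (1990), no.~2, 337--375.

\bibitem{Koo}
Martijn Kool, \emph{Fixed point loci of moduli spaces of sheaves on toric varieties},
Adv. Math. \textbf{227} (2011), no.~4, 1700--1755.

\bibitem{Lan}
Adrian Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. (2)
\textbf{159} (2004), no.~1, 251--276.

\bibitem{Laz}
Robert Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{NT}
Achim Napame and Carl Tipler, \emph{Toric sheaves, stability and fibrations},
arXiv:2210.04587.

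\bibitem{ST}
Lars Martin Sektnan and Carl Tipler, \emph{Hermitian Yang--Mills connections on pullback
bundles}, arXiv:2006.06453.

\end{thebibliography}

\end{document}
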